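\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gR}{\mathrel{\mathscr{R}}}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\gH}{\mathrel{\mathscr{H}}}
\newcommand{\Cob}{2\mathfrak{Cob}}
\newcommand{\aTL}{\mathfrak{aTL}}
\newcommand{\Ann}{\mathfrak{Ann}}
\newcommand{\KK}{\mathcal{K}_3^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rmk}{Remark}
\newtheorem*{Problem}{Problem}

\begin{document}

\title[Cobordism and annular monoids with inverses]{Equational logic of cobordism and annular monoids with inverse unary operations}
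\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the finite basis problem for the regular cobordism and affine Temperley--Lieb monoids in the signature that contains their inverse unary operation. The regular extension of the monoid of $2$-cobordisms of degree $n$ is finitely based if and only if $n\le1$. The essential affine Temperley--Lieb monoid with reflection is finitely based if and only if $n\le3$, which answers a question of Auinger and Volkov. The Jones and annular monoids have the same threshold. The negative results come from a general theorem which implies, in particular, that every finite unary semigroup whose variety contains a certain $11$-element regular $*$-monoid is non-finitely based.
\end{abstract}
\maketitle

\section{Introduction}

The partition monoids and their relatives carry a natural unary operation, the reflection of diagrams, which sends every element to an inverse: $aa^*a=a$. (See \cite{EA} for a classification of the involutions of such monoids.) Auinger and Volkov \cite{AV} described the local monoids of the $2$-cobordism category and of several annular categories by labeled diagrams, and embedded them into regular monoids that again have an inverse unary operation. They settled the finite basis problem for these monoids under multiplication alone, and in almost all cases under multiplication together with one of two geometric involutions.

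The negative results of \cite{AV}, like those of \cite{ACHLV} on Kauffman monoids, go back to Sapir \cite{Sa}. They require that no Zimin word be one side of a nontrivial identity, and the law $x\bumpeq xx^*x$ violates this at once. Inverse unary operations were therefore left out of \cite{AV}. In particular, that paper asks whether the essential affine Temperley--Lieb monoids $\aTL^{\mathrm e}_n$, $n\ge2$, are finitely based under reflection; this question accounts for all three open entries of its Table~1. The obstacle is a real one, since no finite regular $*$-semigroup is inherently non-finitely based \cite{Do}, \cite[Proposition~2.9]{ADV1}.

The closest earlier work on inverse operations is by Auinger, Dolinka and Volkov. Their criterion in \cite{ADV1} applies to varieties that contain a $10$-element semigroup $\mathcal K_3$ and a suitable nontrivial group. With it they showed in \cite{ADV2} that, under reflection, the partition monoids of degree $n\ge2$, the Brauer monoids of degree $n\ge4$, and the annular monoids whose degree $n\ge4$ is even or a prime power are non-finitely based. The criterion does not reach the Jones monoids, whose subgroups are trivial. For inverse semigroups, Ka\v{d}ourek \cite{Ka} proved a result of a similar kind, with the Brandt monoid as the obstruction and under the assumption that all subgroups are solvable.

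We show that the regular cobordism monoid $\ol{\Cob_n}$ with its inverse unary operation is finitely based exactly when $n\le1$, and that $\aTL^{\mathrm e}_n$ with reflection is finitely based exactly when $n\le3$. This completes the table of \cite{AV}. Degree $3$ may come as a surprise, because $\aTL^{\mathrm e}_3$ is non-finitely based both as a plain monoid and under rotation. Theorem~\ref{thm:main} gives the exact threshold for seven further series, among them the Jones monoids and the annular monoids. For the monoids whose regions carry labels, such as the topological annular monoids, we settle only the degrees $n\ge4$.

The negative results follow from Theorem~\ref{thm:nfb}, which assumes nothing about subgroups. It implies that the monoid $\KK$ lies in no finitely based variety generated by a finite unary semigroup. In the terminology of \cite{GSV}, where such examples are given for plain semigroups, $\KK$ is strongly but not inherently non-finitely based. The proof is a counting argument; its words borrow the pattern of alternating indices from Sapir's construction \cite{Sa}. For the positive results we linearize the problem, using the augmentation ideal as in Fox's calculus \cite{Fox} and the M\"obius idempotents of a semilattice algebra \cite{So}. The invariants that emerge generalize the counts of two-letter factors used by Kim and Roush \cite{KR}.

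Section~\ref{sec:monoids} presents the monoids and gives coordinates for those of small degree. Section~\ref{sec:prereq} contains what we need from equational logic. The results are proved in Section~\ref{sec:fbp} and tabulated in the appendix. For Green's relations and completely regular semigroups we refer to \cite{Ho}.

\section{Diagram monoids and their regular extensions}\label{sec:monoids}

\subsection{Skeletons and labels}
We keep the notation of \cite{AV}. The monoid $\mathfrak P_n$ consists of the partitions of $n$ incoming and $n$ outgoing vertices. The \emph{rank} of a partition is the number of its transversal blocks. The partitions into pairs that can be drawn without crossings in a rectangle or in an annulus form the \emph{Jones monoid} $\mathfrak J_n$ and the \emph{annular monoid} $\Ann_n$, respectively. The monoid $\aTL^{\mathrm e}_n$ consists of the non-crossing pairings of $\Z\sqcup\Z$ in a strip that are invariant under the shift by $n$; closed curves arising in a product are discarded. Reduction modulo $n$ maps it onto $\Ann_n$, and rank is measured there. We call these four monoids \emph{skeleton monoids}. On each of them the reflection $^*$ reverses products and satisfies
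\begin{equation}\label{eq:weak}
xx^*x\bumpeq x,\qquad (x^*)^*\bumpeq x.
\end{equation}

The regular extensions of \cite[Sections 2.4 and 3.4--3.6]{AV} attach labels from groups to a skeleton. An element of $\ol{\Cob_n}$ is a triple $(\alpha,g,s)$. Here $\alpha\in\mathfrak P_n$, the function $g$ assigns an integer (the genus) to each block, and $s$ lies in the free abelian group with basis $\{\underline k\mid k\in\Z\}$ and counts closed surfaces. In a product, a block formed from $b$ blocks and $v$ intermediary vertices receives the sum of their labels plus $v-b+1$. The third components are added, and every block with label $k$ that consists of intermediary vertices only contributes a further summand $\underline k$. The operation $^*$ reflects $\alpha$, replaces the label $g$ of a block with $v$ vertices by $2-v-g$, and replaces $s$ by $-s-c\cdot\underline1$, where $c$ is the number of non-transversal blocks. Omitting $s$ gives $\ol{\Cob^\circ_n}$.

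The monoids $\ol{\mathfrak P^{\mathrm d}_n}$ and $\ol{\Ann^{\mathrm d}_n}$ add to $\mathfrak P_n$ and $\Ann_n$ an integer that counts discarded components. Over $\aTL^{\mathrm e}_n$, the monoid $\ol{\aTL_n}$ counts non-contractible circles (in rank $0$ only), and $\ol{\aTL^{\mathrm d}_n}$ counts contractible circles as well. For a skeleton $\alpha$, the operation $^*$ replaces a counter $k$ by $-k-c$, where $c$ counts the relevant components created in $\alpha\alpha^*$ and in $\alpha^*\alpha$. Finally, $\ol{\mathfrak{tAnn}_n}$ and $\ol{\mathfrak{t^\flat Ann}_n}$ (over $\aTL^{\mathrm e}_n$) and $\ol{\mathfrak L_n}$ and $\ol{\mathfrak L^\flat_n}$ (over $\mathfrak J_n$) label the regions of a diagram.

In every case $^*$ satisfies $xx^*x\bumpeq x$ and induces the reflection on skeletons. It need not reverse products. Call a label \emph{upper} or \emph{lower} if its block or region meets only the incoming or only the outgoing side. All other labels, including the counters, are \emph{middle} labels. The multiplication rules have the following property.
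\begin{itemize}
\item[(L)] If $x$ and $y$ have the same idempotent skeleton, then $xy$ has the upper labels of $x$ and the lower labels of $y$. Its middle labels arise from those of $y$ by group translations that depend only on $x$ and on the upper labels of $y$.
\end{itemize}

\begin{Lemma}\label{lem:rank}
In each of the above monoids, $\rk(ab)=\rk(a)$ implies $ab\gR a$.
\end{Lemma}

\begin{proof}
In a skeleton monoid, $aa^*$ depends only on the incoming half of $a$, and $ab$ has the same incoming half if it has the same rank. Hence $ab(ab)^*=aa^*$. In an extension, put $e:=aa^*$ and $g:=ab(ab)^*e$. Then $g$ is an idempotent with the same skeleton as $e$, and $g\gR ab$ and $eg=ge=g$. By (L), $e$ and $g$ have the same upper and lower labels. Now $ge=gg$ and (L) show that their middle labels agree too. So $ab\gR g=e\gR a$.
\end{proof}

\subsection{Monoids of small degree}

\begin{Def}\label{def:adm}
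Let $d\in\{0,2,3\}$ and $C:=\Z/d\Z$. Let $T$ be an abelian group and $A$ a torsion-free additive abelian group. Take a surjective morphism $\tau\colon T\to C$, a morphism $\omega\colon T\to A$, and a function $\eps\colon C\to A$ with $\eps(0)=0$. Assume that
\begin{enumerate}
\item if $d=0$, then either $\eps=0$ or the values $\eps(r)$, $r\ne0$, are linearly independent;
\item either $T$ has an element of infinite order, or $T$ is finite and $A=0$.
\end{enumerate}
Put $K:=C\times A\times C$ and extend the multiplication of $T$ to $\M:=T\sqcup K$ by
\begin{gather*}
(i,a,j)(k,b,l):=(i,\,a+\eps(k-j)+b,\,l),\\
t(i,a,j):=(i-\tau(t),\,a+\omega(t),\,j),\qquad (i,a,j)t:=(i,\,a+\omega(t),\,j+\tau(t)).
\end{gather*}
Set $t^*:=t^{-1}$ and $(i,a,j)^*:=(j,-a,i)$. We call $\M$ an \emph{admissible} monoid, and $i$ and $j$ the left and right \emph{index} of $(i,a,j)$.
\end{Def}

Admissible monoids satisfy \eqref{eq:weak}. The map that fixes $T$ and sends $(i,a,j)$ to $(-j,a,-i)$ is an anti-automorphism commuting with $^*$, so we may use left-right duality.

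\begin{Prop}\label{prop:small}
Each of the following unary monoids has the same identities as an admissible monoid with the indicated data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|l}
 & d & T & A & \eps\\ \hline
\ol{\Cob_1} & 0 & \Z\times A & \bigoplus_{\Z}\Z & \eps(r)=\underline{1-r}-\underline1\\
\ol{\Cob^\circ_1} & 0 & \Z & 0 & 0\\
\aTL^{\mathrm e}_2 & 2 & \Z & 0 & 0\\
\ol{\aTL_2} & 2 & \Z & \Z & \eps(1)=1\\
\ol{\aTL^{\mathrm d}_2} & 2 & \Z^2 & \Z^2 & \eps(1)=(1,-1)\\
\aTL^{\mathrm e}_3=\ol{\aTL_3} & 3 & \Z & \Z & \eps(\pm1)=\mp2\\
\ol{\aTL^{\mathrm d}_3} & 3 & \Z^2 & \Z^2 & \eps(\pm1)=(\mp2,-1)\\
\Ann_3 & 3 & \Z/3\Z & 0 & 0\\
\ol{\Ann^{\mathrm d}_3} & 3 & \Z/3\Z\times\Z & \Z & \eps(\pm1)=-1
\end{array}
\]
\end{Prop}

\begin{proof}
In each case $T$ is the group of units. For a unit of $\ol{\Cob_1}$, let $\tau$ be its genus and $\omega$ its third component. The element of rank $0$ with upper label $p$, lower label $q$ and third component $s$ corresponds to $(1-p,\,s+\underline1,\,q)$. The product $(i,a,j)(k,b,l)$ creates a closed surface of genus $j+1-k$, which gives $\eps$. Omitting $s$ gives the second row.

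In the other rows, $d$ is the degree and $\tau$ is the rotation modulo $d$. In degree $2$, an element of rank $0$ has one of two possible in-strings and one of two possible out-strings; these are its indices. The product $(i,a,j)(k,b,l)$ creates one circle, which is contractible if and only if $j=k$.

In degree $3$, an element of rank $1$ of $\aTL^{\mathrm e}_3$ is determined by any of its transversal strings, say from $p$ to $q$. Its indices are $p$ and $q$ modulo $3$, and its \emph{displacement} is $q-p$. If $k=j$, the displacements of two factors add up and one contractible circle is created. If $k-j=\pm1$, the transversal string passes through one in-string and one out-string, which displaces it by a further $\mp2$, and no circle is created.

The coordinates of the middle entry are, as far as the monoid records them, the number of non-contractible circles (degree $2$) or the displacement (degree $3$), and the number of contractible circles plus one. The map $\omega$ gives the same data for a unit, without adding one.

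These identifications are isomorphisms of unary monoids, except for the two affine monoids of degree $3$. There we obtain the submonoid $\M'$ of $\M$ in which the displacement of $(i,a,j)$ is congruent to $j-i$ modulo $3$. But $\M'$ contains the group $\Z$, and adding the second component to the displacement maps the submonoid $(T\times\{0\})\cup((\M'\cap K)\times\Z)$ of $\M'\times\Z$ onto $\M$. So $\M'$ and $\M$ have the same identities.
\end{proof}

\begin{Lemma}\label{lem:indep}
Let $\M$ be admissible, and let $\ell_1,\dots,\ell_m$ be non-zero linear forms over $C$ with $\ell_h\ne\pm\ell_{h'}$ for $h\ne h'$. If $a_h,b_h\in\Z$ and the function $\sum_h\bigl(a_h\eps(\ell_h)+b_h\eps(-\ell_h)\bigr)$ vanishes identically, then every pair $(a_h,b_h)$ belongs to the group
\[
R:=\{(a,b)\in\Z^2\mid a\eps(r)+b\eps(-r)=0\text{ for all }r\in C\}.
\]
\end{Lemma}

\begin{proof}
If $d=0$, evaluate at a point where the $2m$ values $\pm\ell_h$ are distinct, and use condition (1). If $d\in\{2,3\}$, the forms are pairwise linearly independent over the field $C$. Sum the function over the hyperplane $\ell_h=r$. Every other form is equidistributed there and contributes a constant independent of $r$. As $A$ is torsion-free, $a_h\eps(r)+b_h\eps(-r)$ does not depend on $r$, and it vanishes for $r=0$.
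\end{proof}

\section{Prerequisites on the finite basis problem}\label{sec:prereq}

A \emph{unary semigroup} is a semigroup with an arbitrary unary operation $^*$, and its identities are pairs of terms in multiplication and $^*$. It is \emph{finitely based} if all its identities follow from finitely many of them. A variety has \emph{infinite axiomatic rank} if it cannot be defined by identities in a bounded number of variables; such a variety is non-finitely based.

A \emph{letter} is a variable $x$ or a starred variable $x^*$, and a \emph{word} is a possibly empty product of letters. For a term $t$, let $\langle t\rangle$ be the word obtained by applying the rules $(xy)^*\to y^*x^*$ and $(x^*)^*\to x$. For a word $w$, put $w^\dag:=\langle w^*\rangle$, and let $w[Y]$ be the result of deleting all variables outside the set $Y$. A two-letter word $ab$ is \emph{reduced} if $b\ne a^\dag$. We write $\#_a(w)$ for the number of occurrences of the letter $a$ in $w$. The \emph{exponent sum} of a variable $x$ in a term $t$ is $\nu_x(t):=\#_x\langle t\rangle-\#_{x^*}\langle t\rangle$.

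The semigroup $\mathcal K_3$ of \cite{ADV1} consists of a zero and the pairs $(i,j)$ with $i,j\in\{1,2,3\}$. Its operations are
\[
(i,j)(k,l):=\begin{cases}0&\text{if }\{j,k\}=\{2,3\},\\(i,l)&\text{otherwise,}\end{cases}
\qquad (i,j)^*:=(j,i).
\]
Adjoining an identity element gives the regular $*$-monoid $\KK$. Both sides of each of its identities contain the same variables. The next two facts are known in substance (cf.\ \cite{ADV1,ADV2}).

\begin{Lemma}\label{lem:factors}
Let $u\bumpeq v$ be an identity of $\KK$ between words, and let $Y$ be a set of variables. Every reduced two-letter factor of $u[Y]$ is a factor of $v[Y]$ or of $v[Y]^\dag$.
\end{Lemma}

\begin{proof}
Let $ab$ be the factor. Send the variables outside $Y$ to $1$ and those in $Y$ to pairs, so that the right index of $a$ is $2$, the left index of $b$ is $3$, and all indices not determined by this are $1$. This is possible because $b\ne a^\dag$. A word $w$ then has value $0$ exactly when $w[Y]$ contains $ab$ or $(ab)^\dag$.
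\end{proof}

\begin{Lemma}\label{lem:divides}
The unary monoid $\KK$ is a quotient of a unary submonoid of $\mathfrak P_n$ for $n\ge2$, and of $\mathfrak J_n$, $\Ann_n$ and $\aTL^{\mathrm e}_n$ for $n\ge4$.
\end{Lemma}

\begin{proof}
Each half of a partition of rank $1$ in $\mathfrak P_2$ either joins its two vertices (index $1$) or isolates one of them (indices $2$ and $3$). These nine partitions and the identity form $\KK$ modulo the ideal of rank $0$. Likewise, $\mathfrak J_4$ modulo its ideal of rank $0$ is $\KK$, with index $1$ for the middle hook and indices $2,3$ for the outer hooks. Adding vertical strings embeds $\mathfrak P_2$ in $\mathfrak P_n$ and $\mathfrak J_4$ in $\mathfrak J_n$, and $\mathfrak J_n$ embeds in both $\Ann_n$ and $\aTL^{\mathrm e}_n$.
\end{proof}

\section{The finite basis problem}\label{sec:fbp}

\subsection{A sufficient condition for non-finite basedness}

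\begin{Thm}\label{thm:nfb}
Let $\mathcal S$ be a unary semigroup with $\KK\in\var\mathcal S$. Suppose that either
\begin{enumerate}
\item[(a)] $\mathcal S$ is finite, or
\item[(b)] $\mathcal S$ satisfies $xx^*x\bumpeq x$, and there is a semigroup morphism $\Phi$ from $\mathcal S$ to a finite semigroup $\mathcal Q$ such that $(ab)\Phi\gR a\Phi$ implies $ab\gR a$.
\end{enumerate}
Then every variety between $\var\KK$ and $\var\mathcal S$ has infinite axiomatic rank.
\end{Thm}

For $k\ge3$, let $\mathsf V_k$ be the variety defined by all identities of $\KK$ in at most $k$ variables. A variety that contains $\KK$ and is defined by identities in $k$ variables contains $\mathsf V_k$. So it suffices to show that $\mathsf V_k\nsubseteq\var\mathcal S$ for every $k$.

Fix $k$, put $r:=k+5$, and let $m$ be a positive integer. We use the $N:=2rm+2$ variables $s$, $t$, $a_{i,c}$, $b_{j,c}$, where $1\le i,j\le m$ and $1\le c\le r$. For a permutation $\pi$ of $\{1,\dots,m\}$, set
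\[
L_\pi:=\prod_{j=1}^m\bigl(a_{\pi(j),1}b_{j,1}\cdots a_{\pi(j),r}b_{j,r}\bigr),\qquad p_\pi:=sL_\pi t\,(sL_\pi t)^\dag.
\]
Call a word \emph{good} if it is equal in $\KK$ to a product of words $p_\pi$. A \emph{passage} of a word $w$ is a factor $sWt$ of $w$ or $w^\dag$ such that the variables $s$ and $t$ do not occur in $W$.

A product $V$ of distinct variables may be viewed as a directed path with labeled edges. A \emph{walk on $V$} is the label of a route from the initial vertex of this path, where $x^*$ means traversing the edge $x$ backwards.

\begin{Lemma}\label{lem:walk}
Every passage of a good word is a walk on $sL_\pi t$ for a unique $\pi$.
\end{Lemma}

We call $\pi$ the \emph{type} of the passage.

\begin{proof}
Let $P$ be the passage and $Y$ a set of variables containing $s$. Lemma~\ref{lem:factors} yields:
\begin{itemize}
\item[($\star$)] every reduced two-letter factor of $P[Y]$ is a factor of $(sL_\pi t)[Y]$ or of $(sL_\pi t)[Y]^\dag$ for some $\pi$.
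\end{itemize}
In particular, $P[Y]$ has no factor $xx$, $x^*x^*$, $xy^*$ or $x^*y$, where $x$ and $y$ are distinct variables.

Let $V=x_0x_1x_2\cdots$ list the variables of $P$ in order of first occurrence, so that $V$ begins with $x_0=s$ and ends with $t$. We show by induction that every non-empty prefix of $P$ is a walk on $V$. Suppose that a prefix is a walk ending at the head of the edge $x_q$, and that the next letter is $x_h$ or $x_h^*$. Note that $h\ge1$.

Let $h\le q$. The edge $x_h$ was last traversed forwards, so $Y=\{s,x_h\}$ shows that the next letter is $x_h^*$. If $h<q$, then $Y=\{s,x_h,x_q\}$ produces the forbidden factor $x_qx_h^*$. Hence $h=q$.

Let $h>q$. For $Y=\{s,x_h\}$, the last letter of the prefix that survives in $P[Y]$ is $s$ or $x_h^*$, so the next letter is $x_h$. If $h>q+1$, then $x_{q+1}$ has already occurred, and $Y=\{s,x_{q+1},x_h\}$ produces the forbidden factor $x_{q+1}^*x_h$. Hence $h=q+1$.

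Thus $P$ is a walk on $V$. Every two-letter factor of $V[Y]$ is then a factor of $P[Y]$, and by ($\star$) a factor of some $(sL_\pi t)[Y]$. Let $Y$ consist of $s$, $t$ and all $b_{j,c}$. We find that all $b_{j,c}$ occur in $V$, in lexicographic order. Taking for $Y$ the set of all variables, we see that $V$ arises from $sb_{1,1}\cdots b_{m,r}t$ by inserting one variable $a_{i(j,c),c}$ in front of each $b_{j,c}$. Omitting only $b_{j,c}$ from $Y$, where $c<r$, gives $i(j,c)=i(j,c+1)$. Finally, the variables of $V$ are distinct, so $\pi(j):=i(j,1)$ is a permutation and $V=sL_\pi t$. Since $P$ determines $V$, it determines $\pi$.
\end{proof}

\begin{Lemma}\label{lem:key}
Let $u\bumpeq v$ be an identity of $\KK$ between words in at most $k+2$ variables. Let $\theta$ be a substitution of words, with $z^*\theta:=(z\theta)^\dag$, such that $u\theta$ and $v\theta$ are good. If $v\theta$ has a passage of type $\pi$, then so does $u\theta$.
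\end{Lemma}

\begin{proof}
Suppose not. A \emph{$\pi$-word} is a word without the variables $s$ and $t$, all of whose reduced two-letter factors are factors of $L_\pi$ or $L_\pi^\dag$. For a letter $z$ of the identity, put $\kappa(z):=2$ if $z\theta$ ends with $sW$ for a $\pi$-word $W$, put $\kappa(z):=3$ if it ends with $t^*W$ for a $\pi$-word $W$, and put $\kappa(z):=1$ otherwise. Define a substitution $\varphi$ into $\KK$ by
\[
z\varphi:=\begin{cases}1&\text{if $z\theta$ is a $\pi$-word},\\(\kappa(z^\dag),\kappa(z))&\text{otherwise.}\end{cases}
\]
This is compatible with the involution. A word $w$ satisfies $w\varphi=0$ if and only if $w$ or $w^\dag$ has a factor $z_0z_1\cdots z_l$ with $l\ge1$ such that, for some $\pi$-words $W_0,\dots,W_l$,
\begin{equation}\label{eq:pieces}
z_0\theta\text{ ends with }sW_0,\quad z_h\theta=W_h\ (0<h<l),\quad z_l\theta\text{ begins with }W_lt.
\end{equation}

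The passage of type $\pi$ in $v\theta$ does not lie within the image of a single letter, because every variable of $v$ occurs in $u$. It therefore yields a factor \eqref{eq:pieces}, and $v\varphi=0$. Hence $u\varphi=0$, and $u$ or $u^\dag$ has a factor \eqref{eq:pieces}. Now $sW_0\cdots W_lt$ is a passage of $u\theta$, and its type $\pi'$ differs from $\pi$. Choose $j$ with $i:=\pi'(j)\ne\pi(j)$.

For each $c=1,\dots,r$, some $W_h$ contains the variable $a_{i,c}$. If this $W_h$ contained another variable, then $L_\pi$ and $L_{\pi'}$ would have a common two-letter factor involving $a_{i,c}$. That is impossible, since the $b$'s occupy the same positions in the two words and $a_{i,c}$ does not. So $W_h$ contains no variable besides $a_{i,c}$. Consequently the words $W_h$ have at least $r=k+5$ different sets of variables. But apart from $W_0$ and $W_l$, they are the images of at most $k+2$ variables and their stars. This is a contradiction.
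\end{proof}

\begin{Prop}\label{prop:distinct}
If two products of words $p_\pi$ are equal in $\mathsf V_k$, then they involve the same set of permutations.
\end{Prop}

\begin{proof}
The variety $\mathsf V_k$ satisfies $(xy)^*\bumpeq y^*x^*$ and $(x^*)^*\bumpeq x$. So the two products are connected by a sequence of steps $u\theta\to v\theta$, where $u\bumpeq v$ is an identity of $\KK$ between words in at most $k+2$ variables. (The two extra variables stand for the left and right contexts.) All words in the sequence are good. By Lemma~\ref{lem:key}, they all have the same set of passage types. For a product of words $p_\pi$, this is the set of permutations involved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfb}]
Recall that $N$ grows linearly with $m$.

(a) By Proposition~\ref{prop:distinct}, there are $2^{m!}-1$ words in $N$ variables that are pairwise different in $\mathsf V_k$. There are only $|\mathcal S|^{|\mathcal S|^N}$ functions $\mathcal S^N\to\mathcal S$. For large $m$, two of the words therefore coincide in $\mathcal S$.

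(b) List the permutations as $\pi_1,\dots,\pi_{m!}$ and put $w_h:=p_{\pi_1}\cdots p_{\pi_h}$. Consider an assignment of elements of $\mathcal Q$ to the $2N$ letters. The values of $w_1,w_2,\dots$ descend in the $\mathscr R$-order, so fewer than $|\mathcal Q|$ of the steps are strict. There are $|\mathcal Q|^{2N}$ assignments. If $m!>|\mathcal Q|^{2N+1}+1$, there is an index $h<m!$ such that $w_{h+1}\gR w_h$ in $\mathcal Q$ under every assignment. By the hypothesis on $\Phi$, the same holds in $\mathcal S$ under every substitution. Hence $\mathcal S$ satisfies
\[
w_{h+1}(w_{h+1})^*w_h\bumpeq w_h.
\]
In $\mathsf V_k$, the left side equals a product of words $p_\pi$ that involves $\pi_{h+1}$, whereas $w_h$ does not involve $\pi_{h+1}$. By Proposition~\ref{prop:distinct}, the identity fails in $\mathsf V_k$.
\end{proof}

\subsection{The finite basis problem for cobordism and annular monoids}

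\begin{Thm}\label{thm:main}
Consider each monoid with its inverse unary operation $^*$.
\begin{enumerate}
\item The monoids $\ol{\Cob_n}$, $\ol{\Cob^\circ_n}$ and $\ol{\mathfrak P^{\mathrm d}_n}$ are finitely based if and only if $n\le1$.
\item The monoids $\aTL^{\mathrm e}_n$, $\ol{\aTL_n}$, $\ol{\aTL^{\mathrm d}_n}$, $\Ann_n$, $\ol{\Ann^{\mathrm d}_n}$ and $\mathfrak J_n$ are finitely based if and only if $n\le3$.
\item The monoids $\ol{\mathfrak{tAnn}_n}$, $\ol{\mathfrak{t^\flat Ann}_n}$, $\ol{\mathfrak L_n}$ and $\ol{\mathfrak L^\flat_n}$ are non-finitely based for $n\ge4$.
\end{enumerate}
In all non-finitely based cases the axiomatic rank is infinite. This remains true if $^*$ is replaced by any unary operation that satisfies $xx^*x\bumpeq x$ and induces the reflection on skeletons.
\end{Thm}

The positive part depends on the next result, whose proof occupies Subsection~\ref{sub:fb}.

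\begin{Thm}\label{thm:fb}
Every admissible unary monoid is finitely based.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge2$ in (1), and $n\ge4$ in (2) and (3). The monoid maps onto its skeleton monoid as a unary semigroup, so its variety contains $\KK$ by Lemma~\ref{lem:divides}. The canonical morphism $\Phi$ to $\mathfrak P_n$ preserves rank, and $\mathscr R$-related partitions have equal rank. By Lemma~\ref{lem:rank}, condition (b) of Theorem~\ref{thm:nfb} holds.

Of the remaining monoids, those in Proposition~\ref{prop:small} are finitely based by Theorem~\ref{thm:fb}. The monoid $\mathfrak J_3$ is a band with a regular involution, and all varieties of such bands are finitely based \cite{Ad}. The others are commutative inverse monoids, which are well known to be finitely based.
\end{proof}

\subsection{The nontrivial cases of finite basedness}\label{sub:fb}

Fix an admissible monoid $\M=T\sqcup K$. As $K$ is a proper ideal closed under $^*$, both sides of each identity of $\M$ contain the same variables. We admit the constant $1$, with $1^*=1$. This is harmless: deleting variables in all possible ways turns a finite basis of monoid identities into a finite basis of semigroup identities.

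We shall build a finite set $\Sigma$ of identities of $\M$; to \emph{impose} an identity is to put it into $\Sigma$. Let $u\bumpeq v$ hold in $\M$, let $X$ be its set of variables, and let $F$ be the free unary monoid over $X$ in the variety defined by $\Sigma$. We prove that $u=v$ in $F$. Nothing that we impose depends on $u$, $v$ or $X$, so Theorem~\ref{thm:fb} will follow.

\subsubsection{Green's relations}
Impose \eqref{eq:weak}. In $\M$, the relation $a\gR b$ is equivalent to $aa^*=bb^*$, and in $F$ it follows from this equality. The dual statements hold for $\mathscr L$. Hence a relation $\mathscr R$, $\mathscr L$ or $\mathscr H$ that holds between two terms throughout $\M$ can be imposed by identities. Impose
\begin{equation}\label{eq:green}
x\gH x^2,\qquad y(x_1x_2)^*z\gH yx_2^*x_1^*z,\qquad xy(xy)^*xx^*\bumpeq xy(xy)^*.
\end{equation}
By the first relation, $F$ is completely regular, and hence a semilattice of completely simple semigroups. Terms with the same variables lie in the same component. In particular, $pq\gR p$ whenever all variables of $q$ occur in $p$, and the terms containing all of $X$ form a completely simple ideal. The second relation, applied to outermost stars first, gives $t\gH\langle t\rangle$ for every term $t$, both in $F$ and in $\M$. By the last identity, $a\gR b$ implies $bb^*=bb^*aa^*=aa^*$ in $F$.

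\begin{Lemma}\label{lem:H}
After finitely many identities are imposed, $u\gH v$ in $F$.
\end{Lemma}

\begin{proof}
By duality it suffices to treat $\mathscr R$. Write $\langle u\rangle=y_1u_1\cdots y_mu_m$ and $\langle v\rangle=y_1'v_1\cdots y_m'v_m$, where the letters $y_h$ and $y_h'$ mark the first occurrences of the variables. Assume that $y_i=y_i'$ for all $i<h$. Substitute units for the variables of $y_1,\dots,y_{h-1}$ and elements of $K$ for the others. The value of $\langle u\rangle$ has left index
\[
\xi_{y_h}-\sum_z\nu_z(y_1u_1\cdots y_{h-1}u_{h-1})\,\tau(z),
\]
where $\xi_y$ is the left index of the value of the letter $y$. The $\xi_y$ and the $\tau(z)$ range independently over $C\ne0$, and $\langle v\rangle$ has the same left index. By induction, $y_h=y_h'$ for all $h$, and for $h<m$ the words $u_h$ and $v_h$ have congruent exponent sums modulo $d$.

For each of the pairs $(q,q')=(xy,yx)$, $(xx^*,1)$, $(x^d,1)$, impose
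\[
\hat p\,q\,z\gR\hat p\,q'z,\qquad\text{where }\hat p:=pxy(pxy)^*p.
\]
This holds in $\M$: either $\hat p\in K$, or $p,x,y$ are units and $\tau(q)=\tau(q')$. In $F$ we have $\hat p=p$ whenever the variables of $x$ and $y$ occur in $p$. So, without leaving the $\mathscr R$-class, we may permute the letters of $u_h$ and insert or delete factors $xx^*$ and $x^d$ whose variable has already occurred. This converts $u_h$ into $v_h$ for all $h<m$. The suffixes $u_m$ and $v_m$ do not affect the $\mathscr R$-class.
\end{proof}

\subsubsection{Linearization}
Let $e:=qq^*\in F$, where $q$ is the product of all variables in $X$. Then $G:=eFe$ is a group; put $f(w):=ewe$. By Rees's theorem, $f$ is injective on each $\mathscr H$-class of the completely simple ideal. In view of Lemma~\ref{lem:H}, it remains to prove $f(u)=f(v)$.

For $o\in C$ and $w\in\M$, let $f_o(w)\in A$ be the middle entry of $(o,0,o)w(o,0,o)$. Extend $f_o$ and the exponent sums linearly to integer combinations of terms. Such a combination $\rho$ is \emph{valid} if $f_o(\rho)=0$ for every $o$ and every substitution into $\M$.

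Given variables $x_1,\dots,x_k$ and a new variable $z$, put $E:=zx_1\cdots x_k(zx_1\cdots x_k)^*$. In $\M$, either $E$ has a value $(o,0,o)$, or all these variables are units and $E=1$. In $F$, substituting $e$ for $z$ gives $E=e$, whatever is substituted for the $x_i$. Impose $Ex_1Ex_2E\bumpeq Ex_2Ex_1E$. Then $G$ is abelian. We write it additively and extend $f$ linearly.

Suppose that $\rho=\sum u_i-\sum v_j$ is a valid combination in $x_1,\dots,x_k$ whose exponent sums vanish. Then $\M$ satisfies
\[
E\prod(u_iE)\bumpeq E\prod(v_jE).
\]
Once this identity is imposed, $f$ vanishes on all substitution instances of $\rho$. We refer to this as \emph{imposing $\rho$}.

Let $\Omega$ be the monoid of all words over $X$, and $\Z\Omega$ its monoid ring.

\begin{Lemma}\label{lem:terms}
After one identity is imposed, the following holds. For every term $t$ there is $\delta_t\in\Z\Omega$ with zero exponent sums such that $f(ytz)=f(y\langle t\rangle z)+f(\delta_t)$ for all $y,z\in F$. The same formula holds in $\M$ for each $f_o$.
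\end{Lemma}

\begin{proof}
In $\M$, the elements $(x_1x_2)^*$ and $x_2^*x_1^*$ differ at most in their middle entries. So $f_o(y(x_1x_2)^*z)-f_o(yx_2^*x_1^*z)$ does not depend on $y$ and $z$. Taking $y=z=x_1x_2$, we see that
\[
y(x_1x_2)^*z-yx_2^*x_1^*z-x_1x_2+x_1x_2x_2^*x_1^*x_1x_2
\]
is valid. Impose it, and prove the claim for $t$ and $t^*$ together by induction on $t$. The cases where $t$ is $1$, a variable or a starred term are immediate. If $t=t_1t_2$, apply the induction hypothesis to each factor. For $t^*=(t_1t_2)^*$, the imposed relation first reduces the matter to products of $t_1,t_2,t_1^*,t_2^*$.
\end{proof}

Let $I$ be the augmentation ideal of $\Z\Omega$. The elements $1$, $x-1$ and $(x-1)w(y-1)$, for letters $x,y$ and words $w$, form a $\Z$-basis of $\Z\Omega$. Those of the last kind form a basis of $I^2$. Thus $\rho\in I^2$ if and only if the sum of its coefficients and all the numbers $\#_x(\rho)$ vanish. We use the same notation over other sets of variables.

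The combination $\langle u\rangle+\delta_u-\langle v\rangle-\delta_v$ is valid, and $f$ maps it to $f(u)-f(v)$. Since $u\bumpeq v$ holds in $T$, its exponent sums are zero if $T$ is infinite, and multiples of the exponent $\mu$ of $T$ otherwise. In the latter case $\M$ satisfies $x^{\mu+1}\bumpeq x$, which we impose. The combinations $1$, $xx^*x-x$ and, for finite $T$, $x^{\mu+1}-x$ are valid and killed by $f$. Subtracting multiples of them, we reach an element of $I^2$. So Theorem~\ref{thm:fb} is reduced to the following statement.

\begin{Prop}\label{prop:linear}
After finitely many identities are imposed, $f(\rho)=0$ for every valid $\rho\in I^2$.
\end{Prop}

\subsubsection{Splitting $f$}
Let $a,b,c\in\M$. Let $j$ be the right index of $(o,0,o)a$ and $k$ the left index of $c(o,0,o)$. The multiplication rules give
\begin{equation}\label{eq:kernel}
f_o\bigl((a-1)b(c-1)\bigr)=0\quad\text{if }b\in K,
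\end{equation}
while for $b\in T$ and $r:=\tau(b)$,
\begin{equation}\label{eq:unit}
f_o\bigl((a-1)b(c-1)\bigr)=\eps(k-j-r)-\eps(o-j-r)-\eps(k-o-r)+\eps(-r).
\end{equation}
Hence $(y-1)(x_1x_2-x_2x_1)(z-1)$ is valid; impose it. For $\gamma,\gamma'\in\Z\Omega$, write $\gamma\approx\gamma'$ if $f(\alpha\gamma\beta)=f(\alpha\gamma'\beta)$ for all $\alpha,\beta\in I$. This is a ring congruence. The quotient ring is commutative, and the words $xx^*$ are idempotent in it.

Order $X$ linearly. For $Z\subseteq X$, let $\eta_Z\in\Z\Omega$ be the product, in this order, of the factors $xx^*$ for $x\in Z$ and $1-xx^*$ for $x\notin Z$. Then $\sum_Z\eta_Z=1$. Define a linear map $f_Z\colon I^2\to G$ on the basis by
\[
f_Z\bigl((x-1)w(y-1)\bigr):=f\bigl((x-1)w\eta_Z(y-1)\bigr).
\]
By commutativity modulo $\approx$, we have $f_Z(\alpha\beta)=f(\alpha\eta_Z\beta)$ for all $\alpha,\beta\in I$. Moreover, $f=\sum_Zf_Z$ on $I^2$. The next lemma shows that $f_Z$ behaves as if the variables in $Z$ were units and the others lay in $K$.

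Consider combinations of words whose variables are of three sorts: \emph{$T$-variables}, \emph{$K$-variables} and \emph{free} variables. Such a combination is \emph{conditionally valid} if every $f_o$ vanishes on it whenever the $T$-variables take values in $T$ and the $K$-variables in $K$. A \emph{$Z$-instance} arises by substituting words over $Z$ for the $T$-variables, letters over $X\setminus Z$ for the $K$-variables, and arbitrary words for the free variables. If $x$ is replaced by $w$, then $x^*$ is replaced by $w^\dag$. For a member of $I^2$, using the term $w^*$ instead of $w^\dag$ changes neither $f$ nor $f_o$. Indeed, by Lemma~\ref{lem:terms} the change is a multiple of the number $\#_{x^*}$, which is zero.

\begin{Lemma}\label{lem:transfer}
Let $\lambda\in I^2$ be conditionally valid. After one identity is imposed, $f_Z$ vanishes on all $Z$-instances of $\lambda$, for every $Z\subseteq X$.
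\end{Lemma}

\begin{proof}
Write $\lambda=\sum_h\alpha_h\beta_h$ with $\alpha_h,\beta_h\in I$. Let $P$ be the product of the factors $zz^*$ over the $T$-variables $z$ and $1-yy^*$ over the $K$-variables $y$. Let $t$ be a new variable. We claim that
\[
\lambda^+:=\sum_h\alpha_hP\,tt^*\beta_h\in I^2
\]
is valid. If $t$ or a $T$-variable takes a value in $K$, all summands vanish by \eqref{eq:kernel}. If a $K$-variable takes a unit value, then $P$ evaluates to zero. Otherwise $P\,tt^*$ evaluates to $1$ plus a combination of elements of $K$, so $f_o(\lambda^+)=f_o(\lambda)=0$.

Impose $\lambda^+$, and mark the passage to a $Z$-instance by primes. Then $\sum_hf(\alpha_h'P'ww^\dag\beta_h')=0$ for every word $w$. Modulo $\approx$, the element $\eta_Z$ is an integer combination of words $ww^\dag$, and $P'\eta_Z\approx\eta_Z$. Therefore $f_Z(\lambda')=\sum_hf(\alpha_h'\eta_Z\beta_h')=0$.
\end{proof}

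\subsubsection{Proof of Proposition~\ref{prop:linear}}
The \emph{short words} in a variable $x$ are $1$, $x$, $x^*$, $xx^*$, $x^*x$, $x^d$ and $(x^*)^d$. Apply Lemma~\ref{lem:transfer} to the following finitely many members of $I^2$, where $x_1,x_2$ are free, $z,z_1,z_2$ are $T$-variables, and $y$ is a $K$-variable:
\begin{enumerate}
\item[(i)] $(x_1-1)y(x_2-1)$;
\item[(ii)] $x_1(z_1z_2-z_2z_1)x_2$;
\item[(iii)] $x_1qx_2-x_1x_2-q+1$ for $q=zz^*$ and for $q=z^d$;
\item[(iv)] $yzy^*-z-yy^*+1$;
\item[(v)] $a(x_1-1)(x_2-1)+b(x_2^*-1)(x_1^*-1)$ for $(a,b)$ in a finite generating set of the group $R$ of Lemma~\ref{lem:indep};
\item[(vi)] for $x=y$ and for $x=z$, finitely many generators of the group of all conditionally valid members of $I^2$ that are combinations of short words in $x$.
\end{enumerate}
The groups in (vi) are finitely generated, being subgroups of $\Z^7$. Item (i) is conditionally valid by \eqref{eq:kernel}, and (ii)--(iv) are so by the multiplication rules. For (v), use \eqref{eq:unit} with the unit $1$ in the middle. Passing from $(x_1,x_2)$ to $(x_2^*,x_1^*)$ interchanges $j$ and $k$, which negates the three arguments $k-j$, $o-j$, $k-o$ up to their order.

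Let $\rho\in I^2$ be valid, and fix $Z\subseteq X$. It suffices to show that $f_Z(\rho)=0$. Regard the elements of $Z$ as $T$-variables and those of $X\setminus Z$ as $K$-variables. Let $D$ be the subgroup of $I^2$ generated by all $Z$-instances of (i)--(vi). Its members are conditionally valid and are killed by $f_Z$. We prove that $\rho\in D$. Let $S$ be the span of the short words in all variables of $X$, and write $\equiv$ for congruence modulo $D+S$.

Write a word as $w=w_0y_1w_1\cdots y_mw_m$, where the $w_h$ are words over $Z$ and the $y_h$ are letters over $X\setminus Z$. Put $y_0=y_{m+1}:=1$. The words $y_hw_hy_{h+1}$ are the \emph{gaps} of $w$. By (i), $w$ is congruent to the sum of its gaps.

The \emph{shape} of a gap $yw'y'$ is the triple $(y,\mathbf n,y')$, where $\mathbf n\in C^Z$ lists the exponent sums of $w'$ modulo $d$. We make one exception: if $y'=y^\dag$, the shape is $(1,\mathbf n,1)$. By (ii)--(iv), gaps of the same shape are congruent, and those of shape $(1,0,1)$ are congruent to $0$. The \emph{reverse} of $(y,\mathbf n,y')$ is $(y'^\dag,-\mathbf n,y^\dag)$, the shape of the reversed gap. Induction on the length of $w$, using (v), gives
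\begin{equation}\label{eq:reverse}
aw+bw^\dag\equiv0\quad\text{for all }w\in\Omega\text{ and }(a,b)\in R.
\end{equation}

Now substitute units for $Z$ and elements of $K$ for $X\setminus Z$. Let $\xi_y$ be the left index of the value of the letter $y$, and put $\xi_1:=o$. To the shape $(y,\mathbf n,y')$ assign the linear form
\[
\ell:=\xi_{y'}-\xi_{y^\dag}-\sum_{z\in Z}\mathbf n_z\tau(z)
\]
in the parameters $\xi_y$ and $\tau(z)$, which range independently over $C$. Only the shape $(1,0,1)$ has the zero form. Reverse shapes have opposite forms, and two shapes whose forms agree up to sign are equal or reverse to each other.

By Definition~\ref{def:adm}, $f_o(w)$ is the sum of $\eps(\ell)$ over the gaps of $w$, plus a contribution from each letter (its middle entry or its image under $\omega$). In $f_o(\rho)$, the contributions of the letters cancel because $\rho\in I^2$. For each pair of mutually reverse shapes other than $(1,0,1)$, let $a$ and $b$ be their total coefficients among the gaps of $\rho$; take $b=0$ if the two shapes coincide. Since $\rho$ is valid, Lemma~\ref{lem:indep} gives $(a,b)\in R$. By \eqref{eq:reverse}, $\rho\equiv0$.

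Thus $\rho$ differs by an element of $D$ from a conditionally valid $\sigma\in S\cap I^2$. Write $\sigma=\sum_{x\in X}\sigma_x$, where $\sigma_x$ is a combination of elements $w-1$ with $w$ short in $x$. The letters $x$ and $x^*$ occur only in $\sigma_x$, so $\sigma_x\in I^2$. Substituting $1$ for the other $T$-variables and $(o,0,o)$ for the other $K$-variables shows that $\sigma_x$ is conditionally valid. Hence $\sigma_x\in D$ by (vi), and $\rho\in D$. This proves Proposition~\ref{prop:linear}, and with it Theorems~\ref{thm:fb} and~\ref{thm:main}.\qed

\begin{Rmk}
An inverse unary operation can change the answer in either direction. As plain monoids, $\ol{\Cob_1}$ and $\aTL^{\mathrm e}_3$ are non-finitely based, whereas $\ol{\mathfrak{tAnn}_n}$ for even $n$ is finitely based \cite{AV}. With $^*$, the first two are finitely based, and the last is non-finitely based for $n\ge4$.
\end{Rmk}

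Our results do not cover the small degrees in Theorem~\ref{thm:main}(3). Some of these monoids have non-abelian subgroups, so Theorem~\ref{thm:fb} cannot apply to all of them.

\begin{Problem}
Are $\ol{\mathfrak{tAnn}_n}$, $\ol{\mathfrak{t^\flat Ann}_n}$, $\ol{\mathfrak L_n}$ and $\ol{\mathfrak L^\flat_n}$ with their inverse unary operations finitely based for all $n\le3$?
\end{Problem}

\section*{Appendix}

The table collects the results for the signature consisting of multiplication and the inverse unary operation. Since $\aTL_n=\aTL^{\mathrm e}_n$ for odd $n$, its second row fills the three open entries of \cite[Table~1]{AV}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Monoids & Finitely based & Non-finitely based\\ \hline
$\ol{\Cob_n}$, $\ol{\Cob^\circ_n}$, $\ol{\mathfrak P^{\mathrm d}_n}$ & $n\le1$ & $n\ge2$\\ \hline
$\aTL^{\mathrm e}_n$ & $n\le3$ & $n\ge4$\\ \hline
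$\ol{\aTL_n}$, $\ol{\aTL^{\mathrm d}_n}$, $\ol{\Ann^{\mathrm d}_n}$, $\mathfrak J_n$ & $n\le3$ & $n\ge4$\\ \hline
$\Ann_n$ (even or prime power $n\ge4$: \cite{ADV2}) & $n\le3$ & $n\ge4$\\ \hline
$\ol{\mathfrak{tAnn}_n}$, $\ol{\mathfrak{t^\flat Ann}_n}$, $\ol{\mathfrak L_n}$, $\ol{\mathfrak L^\flat_n}$ & not treated & $n\ge4$\\ \hline
\end{tabular}
\end{center}

\end{document}
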